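\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}{\delta_\square}
\newcommand{\wt}{\widetilde}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\title{Limits of Sparse Exchangeable Graphs via Vertex Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Cohn, and Holden developed a limit theory for sparse graphs
whose limit objects are graphons over $\sigma$-finite measure spaces. At its
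center is a compactness theorem: uniformly bounded graphons with uniformly
regular tails converge subsequentially in the cut metric, and for
non-negative graphons the tail condition is necessary. We give a short proof.
We sort the vertices of each finite weighted graph, once and without
reference to any other graph, so that uniformly regular tails imply total
boundedness in the cut \emph{norm}. The limit graphon is then a weak limit in
$L^2$. We also give direct proofs of the other three theorems of their paper:
a graphon process converges to its graphon, it determines that graphon up to
cut distance zero, and mixtures of such processes are characterized by
exchangeability and regular tails. We assume no theorem of graph limit theory,
and we need neither optimal couplings nor Kallenberg's representation theorem.
\end{abstract}

\section{Introduction}

Graphons play two roles in the study of dense graphs. They are the limits of
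graph sequences in the cut metric, and they parametrize exchangeable random
graphs. Following a model of \citet{CF}, \citet*{BCCH} extended both roles to
sparse graphs by allowing the space underlying a graphon to have infinite
measure. The same random graphs were introduced independently by
\citet{VR15}.

We refer to the paper of \citet{BCCH} as BCCH. It has four theorems. The
central one for the limit theory (Theorem~15 there) identifies uniform
regularity of tails as the condition for subsequential convergence. The others
concern the growing random graph generated by a graphon, called a graphon
process. They characterize these processes by exchangeability (Theorem~26),
decide when two graphons generate the same process (Theorem~27), and prove that
the process converges to its graphon (Theorem~28). In this paper we reprove all
four in their original generality.

The compactness proof in BCCH transfers each graphon to a Borel space and
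shows that the tail condition survives the transfer. It then builds nested
equitable regularity partitions, extracts a convergent subsequence at each
level, and joins the levels by martingale convergence. We replace these steps
with a statement about a single finite graph. Group the vertices by degree,
split the groups repeatedly along the most irregular cut, and list the vertices
so that every group ever formed is an interval. This one ordering works for
every accuracy. Under the tail condition, the sorted graphs therefore form a
totally bounded subset of one normed space, where a limit is supplied by weak
compactness.

Sorting also simplifies the characterization by exchangeability, which BCCH
deduce from the representation theorem of \citet[Theorem~9.24]{K05}. After
sorting, the graphs seen at times $1,2,\dots$ form a tight sequence in a
complete separable metric space, and any limit in law is the required random
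graphon.

For the remaining two theorems we argue directly on the given measure space.
Convergence follows from one maximal inequality and a union bound for block
models. In BCCH it rests on backwards martingale convergence, a zero-one law,
and the sampling theorem for dense graphs. Identifiability then follows from
convergence and a counting lemma, in place of the construction of an exact
coupling between equivalent graphons.

Section~\ref{sec:results} contains the definitions and statements, and the
proofs are in the appendices. Appendix~\ref{app:cut} proves the basic facts
about the cut metric and about tails, so that nothing has to be quoted from
BCCH. Appendix~\ref{app:random} treats convergence and identifiability.
Appendix~\ref{app:compact}, which is independent of it, proves compactness.
Appendix~\ref{app:exch} treats exchangeability. Throughout we use only textbook
analysis and probability \citep[see, for example,][]{K02}.

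\begin{remark}
Many of our ingredients have appeared before. The splitting step is the energy
increment of \citet{FK}, with cuts normalized as in the jumble norm used by
\citet{BCCL}, who also control tails through degrees. Arranging nested
partitions into intervals is part of the compactness proof of \citet{LS07},
and \citet[Lemma~5.3]{BCLSV} relabel a convergent sequence so that it converges
in cut norm. \citet{DH} prove dense compactness by minimizing entropy over
weak$^*$ limits of rearrangements. The closest work on $\sigma$-finite spaces
is by \citet{J16}. He studies total boundedness and completeness separately,
also for unbounded graphons, building on the representation and rearrangement
results of BCCH. Our Lemma~\ref{lem:complete} is a simple case of his
completeness results for the cut norm.

Our convergence proof adapts the step function approximation of
\citet[Theorem~2.14]{BCCZ}. The edge-count martingale and the coupling in the
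proof of Theorem~\ref{thm:conv}(ii) come from BCCH. Lemma~\ref{lem:count} is
due to \citet{J17}, and we prove it by the telescoping argument of
\citet{LS06}. The comparison of vertex sampling with and without replacement
appears in \citet{VR16} and \citet{BCCV}, and the link between compactness and
exchangeability in the dense case is explained by \citet{DJ}. Our contribution
is the sorting statement, Proposition~\ref{prop:sort}, and the shorter route
through the four theorems. We do not know of an earlier proof of
Theorem~\ref{thm:exch} that avoids Kallenberg's theorem.
\end{remark}

\section{Definitions and Main Results}
\label{sec:results}

We write $e(G)$ for the number of edges of a graph $G$, and we equip
$\R_+=[0,\infty)$ with Lebesgue measure.

\subsection{Graphons and Cut Metric}

A \emph{graphon} is a symmetric integrable function $W\colon S\times S\to\R$
over a $\sigma$-finite measure space $(S,\mu)$, which we regard as part of the
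data. For measurable $U\subseteq S$ put $W_U=W\mathbf 1_{U\times U}$. The
\emph{cut norm} is
\[
\|W\|_\square=\sup_{A,B\subseteq S}\Bigl|\int_{A\times B}W\,d\mu\,d\mu\Bigr|.
\]
By bilinearity, the supremum does not change if we allow $[0,1]$-valued
functions in place of the indicators of $A$ and $B$. A \emph{trivial extension}
of $W$ enlarges the space and is zero on all new pairs.

\begin{definition}
Given graphons $W$ and $W'$, extend them trivially to $\sigma$-finite spaces
$(S,\mu)$ and $(S',\mu')$ of equal total mass. The \emph{cut distance}
$\dc(W,W')$ is the infimum of the cut norm of
$((x,x'),(y,y'))\mapsto W(x,y)-W'(x',y')$ over all couplings of $\mu$ and
$\mu'$, that is, over all measures on $S\times S'$ with these marginals.
\end{definition}

Lemma~\ref{lem:metric} shows that $\dc$ is a pseudometric and does not depend
on the extensions.

A \emph{step graphon} comes with finitely many disjoint sets $A_1,\dots,A_k$ of
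finite positive measure, its \emph{steps}. It is constant on each
$A_i\times A_j$ and zero elsewhere. It is thus a finite graph with weighted
vertices and edges. An ordering of the steps gives a \emph{layout}: the graphon
over $\R_+$ obtained by replacing the steps with adjacent intervals of the same
masses, starting at $0$. Every graphon is an $L^1$ limit of step graphons on
the same space. By truncation, these can be chosen to inherit a bound
$|W|\le1$ or $0\le W\le1$.

\subsection{Graph Convergence}

For $c>0$ let $W^{[c]}$ be the function $W$ over $(S,c\mu)$. The
\emph{stretched graphon} $W^s$ is $W^{[c]}$ with $c=\|W\|_1^{-1/2}$, or zero if
$\|W\|_1=0$. The \emph{stretched cut metric} is
$\dc^s(W,W')=\dc(W^s,(W')^s)$. We identify a simple graph $G$ having finitely
many edges with its adjacency matrix over the counting measure. Thus each
vertex has mass $1/t$ in $G^{[1/t]}$ and mass $(2e(G))^{-1/2}$ in $G^s$. Adding
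isolated vertices is a trivial extension.

\begin{definition}
A uniformly bounded family of graphons has \emph{uniformly regular tails} if
for each $\eps>0$ there is an $M$ such that every member $W$ admits a set $U$
with $\mu(U)\le M$ and $\|W-W_U\|_1<\eps$. A family of graphs has uniformly
regular tails if its stretched graphons do.
\end{definition}

\begin{theorem}[BCCH, Theorem~15]\label{thm:compact}
\leavevmode
\begin{itemize}
\item[(i)] A uniformly bounded sequence of graphons with uniformly regular
tails has a subsequence that converges in $\dc$ to a graphon.
\item[(ii)] A uniformly bounded $\dc$-Cauchy sequence of non-negative graphons
has uniformly regular tails.
\end{itemize}
\end{theorem}

In particular, a sequence of simple graphs has a $\dc^s$-convergent subsequence
exactly when it has a subsequence with uniformly regular tails. We prove the
theorem in Appendix~\ref{app:compact}, deducing (i) from the following result.

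\begin{proposition}[Sorting]\label{prop:sort}
One can assign to every step graphon $W$ with $|W|\le1$ a layout $W^*$ so that
the following holds. Whenever a family $\mathcal F$ of such graphons has
uniformly regular tails, the set $\{W^*:W\in\mathcal F\}$ is totally bounded in
$(L^1(\R_+^2),\|\cdot\|_\square)$.
\end{proposition}

\subsection{Random Graph Models}

Let $W$ be a $[0,1]$-valued graphon. Take a Poisson process of points
$v=(t_v,x_v)$ in $\R_+\times S$ with intensity $dt\,d\mu$, and call $t_v$ the
\emph{birth time} and $x_v$ the \emph{feature} of $v$. Given the points, join
each pair $u\ne v$ independently with probability $W(x_u,x_v)$. Let
$\wt G_t(W)$ be the graph induced on the points born by time $t$, and let
$G_t(W)$ be the same graph without its isolated vertices. These are the
\emph{graphon processes} of $W$. Since $\E[2e(G_t(W))]=t^2\|W\|_1$, the graph
$G_t(W)$ is a.s.\ finite.

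More generally, a \emph{projective graph process} $(\wt G_t)_{t\ge0}$ is given
by a random simple graph with vertices in $\N$ and a birth time $t_v$ for each
vertex. The graph $\wt G_t$ is induced on the vertices born by time $t$, and it
is required to have finitely many edges. As in BCCH, we assume that the birth
times are positive and distinct. Again $G_t$ is $\wt G_t$ without its isolated
vertices. The \emph{adjacency measure} is
\[
\xi=\sum_{(u,v)\,:\,u\sim v}\delta_{(t_u,t_v)}.
\]
It is \emph{jointly exchangeable} if, for each $h>0$ and with
$I_i=((i-1)h,ih]$, the law of the array $(\xi(I_i\times I_j))_{i,j\in\N}$ is
invariant under applying any one permutation of $\N$ to both indices.

Two processes are \emph{equal in law up to relabeling} if they can be coupled
so that a.s.\ a single bijection of vertices carries one to the other at all
times. The measure $\xi$ records the process, except for its labels and its
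permanently isolated vertices. Once those vertices are deleted, two projective
graph processes are therefore equal in law up to relabeling if and only if
their adjacency measures have the same law. To obtain the coupling, sample the
two processes conditionally independently given a common $\xi$.

\begin{theorem}[BCCH, Theorem~26]\label{thm:exch}
For a projective graph process, the following are equivalent.
\begin{itemize}
\item[(i)] The measure $\xi$ is jointly exchangeable, and a.s.\ the family
$\{\wt G_t:t\ge0\}$ has uniformly regular tails.
\item[(ii)] There are an $\R_+$-valued random variable $\alpha$ and a jointly
measurable family of $[0,1]$-valued graphons $W_\alpha$ over $\R_+$ such that,
given $\alpha$, the process has the law of $(\wt G_t(W_\alpha))_{t\ge0}$, up to
relabeling and permanently isolated vertices.
\end{itemize}
\end{theorem}

As usual in a representation theorem, $\alpha$ may live on an extension of the
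probability space. The proof is in Appendix~\ref{app:exch}. The last two
theorems are proved in Appendix~\ref{app:random}.

\begin{theorem}[BCCH, Theorem~27]\label{thm:ident}
For $[0,1]$-valued graphons $W_1$ and $W_2$, the following are equivalent.
\begin{itemize}
\item[(i)] $\dc(W_1,W_2)=0$.
\item[(ii)] With permanently isolated vertices deleted, $(\wt G_t(W_1))_{t\ge0}$
and $(\wt G_t(W_2))_{t\ge0}$ are equal in law up to relabeling.
\item[(iii)] $(G_t(W_1))_{t\ge0}$ and $(G_t(W_2))_{t\ge0}$ are equal in law up
to relabeling.
\end{itemize}
\end{theorem}

The final theorem also covers a second model. Let
$S_1\subseteq S_2\subseteq\cdots$ be sets of finite positive measure with union
$S$, and let $\mu_n=\mu|_{S_n}/\mu(S_n)$. Choose independent features
$x_n\sim\mu_n$, join $i\ne j$ independently with probability $W(x_i,x_j)$, and
let $F_n$ be the graph induced on $\{1,\dots,n\}$.

\begin{theorem}[BCCH, Theorem~28]\label{thm:conv}
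Let $W$ be a $[0,1]$-valued graphon.
\begin{itemize}
\item[(i)] Almost surely $\dc^s(\wt G_t(W),W)=\dc^s(G_t(W),W)\to0$ as
$t\to\infty$.
\item[(ii)] Suppose $\|W\|_1>0$. Then $\dc^s(F_n,W)\to0$ a.s.\ if and only if
$\sum_n\mu(S_n)^{-1}=\infty$.
\end{itemize}
\end{theorem}

\appendix

\section{Cut Metric and Tails}
\label{app:cut}

This appendix has two lemmas. The first collects the foundational properties of
$\dc$ that the theorems presuppose. The second restates the tail condition in
terms of degrees.

\begin{lemma}\label{lem:metric}
\leavevmode
\begin{itemize}
\item[(a)] The distance $\dc$ is independent of the extensions and is a
pseudometric. On a common space, $\dc(W,W')\le\|W-W'\|_\square\le\|W-W'\|_1$.
\item[(b)] A step graphon is at distance zero from each of its layouts. Step
graphons with a common matrix of values converge in $\dc$ if the masses of
their steps converge.
\item[(c)] If $W_n,W\ge0$, $\|W\|_1>0$, and $\dc(W_n,W)\to0$, then
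$\dc^s(W_n,W)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequalities come from the diagonal coupling. Changing a graphon by
$\eps$ in $L^1$ changes the cut norm under every coupling by at most $\eps$, so
for the rest it suffices to treat step graphons. Let $W$ and $W'$ have steps
$A_i$ and $B_j$, for $i,j\ge1$, and values $a_{ik}$ and $b_{jl}$. Let $A_0$ and
$B_0$ be the rest of the extended spaces, and let values with an index $0$ be
zero.

A \emph{plan} is a non-negative array $(\nu_{ij})_{(i,j)\ne(0,0)}$ whose row
$i$ sums to $\mu(A_i)$ and whose column $j$ sums to $\mu'(B_j)$, for all
$i,j\ge1$. The masses that a coupling gives to the cells $A_i\times B_j$ form a
plan. By bilinearity, the cut norm under the coupling equals the \emph{cost} of
this plan,
\[
\max_{0\le p,q\le\nu}\Bigl|\sum p_{ij}\,q_{kl}\,(a_{ik}-b_{jl})\Bigr|.
\]
The sum depends on $p$ and $q$ only through their row and column sums of
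positive index.

If $\nu_{i0}$ and $\nu_{0j}$ are both positive, subtract the smaller from both
and add it to $\nu_{ij}$. The cost does not increase. Indeed, if $p$ lies below
the new plan, we can move any excess of $p_{ij}$ over the old $\nu_{ij}$ into
both $p_{i0}$ and $p_{0j}$. This puts $p$ below the old plan without changing
the relevant sums, and the same goes for $q$. Repeating the move, we reach a
plan in which row $0$ or column $0$ vanishes, say column $0$.

Such a plan comes from a coupling, whichever extensions were chosen. Equality
of the total masses gives $\mu(A_0)=\sum_{j\ge1}\nu_{0j}+\mu'(B_0)$. Cut $A_0$
and $B_0$ into countably many pieces of finite measure. Line up the masses of
the pieces of $A_0$ as adjacent intervals, and do the same with the numbers
$\nu_{0j}$ followed by the masses of the pieces of $B_0$. The lengths of the
overlaps distribute row $0$ among the pieces. Now use the appropriate multiple
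of product measure on each cell. It follows that $\dc(W,W')$ is the infimum of
the costs of all plans, which does not involve the extensions.

For the triangle inequality, let $\nu$ be a plan for $W,W'$ and $\nu'$ a plan
for $W',W''$. Give the triple $(i,j,k)$ mass $\nu_{ij}\nu'_{jk}/\mu'(B_j)$ when
$j\ge1$. Give $(i,0,0)$ mass $\nu_{i0}$ and $(0,0,k)$ mass $\nu'_{0k}$. All
three graphons pull back to this finite measure space. Its two-coordinate
marginals give $\nu$, $\nu'$, and a plan for $W,W''$, so the triangle
inequality for the cut norm applies.

(b) Plans and costs depend only on values and masses, which proves the first
claim. When the masses converge, the layouts converge in $L^1$.

(c) Integrating over the whole space shows that $\|W_n\|_1\to\|W\|_1$, so the
stretching factors satisfy $c_n\to c$. We have
\[
\dc(W_n^{[c_n]},W^{[c]})\le c_n^2\,\dc(W_n,W)+\dc(W^{[c_n]},W^{[c]}).
\]
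The last term tends to zero for step graphons by (b), and hence for all $W$ by
approximation in $L^1$.
\end{proof}

For $0<a\le\infty$ define
\[
D_W(x)=\int|W(x,y)|\,d\mu(y),\qquad \tau_W(a)=\int\min(D_W,a)\,d\mu.
\]
Then $\tau_W(\infty)=\|W\|_1$, and $\tau_W(a)\to0$ as $a\to0$ by dominated
convergence.

\begin{lemma}\label{lem:tails}
\leavevmode
\begin{itemize}
\item[(a)] The set $U=\{D_W\ge a\}$ satisfies $\mu(U)\le\|W\|_1/a$ and
$\|W-W_U\|_1\le2\tau_W(a)$.
\item[(b)] A uniformly bounded family has uniformly regular tails if and only
if $\sup_W\|W\|_1<\infty$ and $\sup_W\tau_W(a)\to0$ as $a\to0$.
\item[(c)] If $W,W'\ge0$, then $|\tau_W(a)-\tau_{W'}(a)|\le2\dc(W,W')$ for all
$0<a\le\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Markov's inequality and
$\|W-W_U\|_1\le2\int_{U^c}D_W$, and it gives the ``if'' in (b). Conversely, if
$\mu(U)\le M$ and $\|W-W_U\|_1<\eps$, then
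$\|W\|_1\le M^2\|W\|_\infty+\eps$ and $\tau_W(a)\le Ma+\eps$. For (c), fix a
coupling. Testing the cut norm on $\{D_W>D_{W'}\}$ and on its complement, each
against the whole space, gives $\|D_W-D_{W'}\|_1\le2\|W-W'\|_\square$.
\end{proof}

\section{Random Graph Models}
\label{app:random}

Here we prove Theorems~\ref{thm:ident} and~\ref{thm:conv}. All graphons in this
appendix take values in $[0,1]$.

Call a projective graph process \emph{uniformly labeled} if, for each $t>0$ and
given the isomorphism type of $G_t$, the restriction of $\xi$ to $[0,t]^2$ is
distributed as if the vertices had independent uniform birth times in $[0,t]$.
For such a process, the law of $\xi$ is determined by the laws of the
isomorphism types of the graphs $G_t$. Graphon processes are uniformly labeled,
and so are their mixtures. Indeed, $\wt G_t(W)$ can be generated by choosing
the features and edges first and independent uniform birth times afterwards.

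\begin{lemma}\label{lem:max}
For $a>0$ we have
$\Pr\bigl(\sup_{t>0}2e(G_t(W))/t^2>a\bigr)\le\|W\|_1/a$.
\end{lemma}

\begin{proof}
Fix $T$ and generate $\wt G_T$ as just described. For $t\le T$, reveal its
edges and the numbers $\max(t_v,t)$. The information increases as $t$
decreases. Given what is known at $t$, each edge of $G_t$ belongs to $G_s$ with
probability $(s/t)^2$, for $s<t$. Hence $2e(G_t)/t^2$ is a non-negative
martingale in decreasing $t$, with mean $\|W\|_1$. By Doob's inequality, its
maximum over any finite set of times exceeds $a$ with probability at most
$\|W\|_1/a$. Now use right continuity and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}(i)]
If $W=0$ a.e., there are a.s.\ no edges. Otherwise, by
Lemma~\ref{lem:metric}(c), it suffices to show that
\begin{equation}\label{eq:conv}
\dc\bigl(G_t(W)^{[1/t]},W\bigr)\to0\quad\text{a.s.}
\end{equation}

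First let $W$ be a step graphon. List the points with features in its steps in
order of birth, and condition on the points. For $A,B\subseteq\{1,\dots,n\}$,
consider
\[
\sum_{i\in A,\ j\in B,\ i\ne j}\bigl(\mathbf 1_{i\sim j}-W(x_i,x_j)\bigr).
\]
Grouped by unordered pairs, this is a sum of at most $n^2/2$ independent
centered variables, each confined to an interval of length $2$. By the
inequality of \citet{H63}, its absolute value exceeds $\lambda$ with
probability at most $2e^{-\lambda^2/n^2}$. Take $\lambda=2n^{3/2}$. There are
$4^n$ pairs $(A,B)$ and $\sum_n4^ne^{-4n}<\infty$, so a.s.\ all the sums are at
most $2n^{3/2}$ in absolute value once $n$ is large.

The number $n$ of these points born by time $t$ is a.s.\ $O(t)$ and tends to
infinity. Thus $G_t(W)^{[1/t]}$ is eventually within $(2n^{3/2}+n)/t^2=o(1)$ of
the matrix $(W(x_i,x_j))_{i,j\le n}$ with vertex masses $1/t$. That matrix is a
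step graphon with the same values as $W$, and the masses of its steps converge
to those of $W$ by the law of large numbers. Lemma~\ref{lem:metric}(b) gives
\eqref{eq:conv}.

For general $W$ and $0<\eps<1$, choose a step graphon $V$ with
$\|W-V\|_1<\eps^2$. Generate both processes from the same points, deciding each
pair with the same uniform random variable. The pairs on which they disagree
form a graphon process of $|W-V|$. By Lemma~\ref{lem:max}, with probability at
least $1-\eps$ we have $\dc(G_t(W)^{[1/t]},G_t(V)^{[1/t]})\le\eps$ for all $t$.
On this event the limit superior in \eqref{eq:conv} is a.s.\ at most
$\eps+\eps^2$. Let $\eps\to0$.
\end{proof}

For a finite graph $H$, let $p_{s,H}(W)$ be the probability that $G_s(W)$ is
isomorphic to $H$.

\begin{lemma}\label{lem:count}
If $\dc(W_n,W)\to0$, then $p_{s,H}(W_n)\to p_{s,H}(W)$ for all $s$ and $H$.
\end{lemma}

\begin{proof}
Choose $U$ with $m=\mu(U)\in(0,\infty)$ and $\|W-W_U\|_1<\eps$. Neither trivial
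extension nor pulling back to a coupling changes the law of $G_s$. So for each
$n$ we may put $W$ and $W_n$ on a common space with
$\eta_n=\|W-W_n\|_\square\to0$, replacing $U$ by its preimage. The complement
of $U\times U$ consists of two rectangles, so
$\|W_n-(W_n)_U\|_1\le\eps+2\eta_n$. Hence restricting either graphon to $U$
changes $G_s$ with probability at most $s^2(\eps+2\eta_n)/2$.

The number of points in $[0,s]\times U$ is Poisson with mean $sm$. Given that
it is $k$, the probability that they span a prescribed labeled graph is $m^{-k}$
times the integral over $U^k$ of a product of $\binom k2$ factors, each of the
form $W(x_i,x_j)$ or $1-W(x_i,x_j)$. Replace $W$ by $W_n$ in one factor at a
time. With all variables but $x_i,x_j$ fixed, the other factors have a product
of the form $f(x_i)g(x_j)$ with $0\le f,g\le1$. Each replacement therefore
changes the probability by at most $\eta_n/m^2$. Summing over graphs and using
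dominated convergence in $k$ gives
$\limsup_n|p_{s,H}(W_n)-p_{s,H}(W)|\le s^2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Under (i), Lemma~\ref{lem:count} applied to a constant sequence shows that
$p_{s,H}(W_1)=p_{s,H}(W_2)$ for all $s$ and $H$. Both processes are uniformly
labeled, so their adjacency measures have the same law, which is (ii). Deleting
the isolated vertices at each time gives (iii). Under (iii), we can couple the
processes so that $G_t(W_1)\cong G_t(W_2)$ for all $t$. Then \eqref{eq:conv}
and the triangle inequality give (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}(ii)]
Suppose the series diverges. In the graphon process, put $\sigma_0=0$ and
select the first point born after $\sigma_{n-1}$ whose feature lies in $S_n$;
call its birth time $\sigma_n$. The selected features are independent with laws
$\mu_n$, so the selected points realize $(F_n)$. The gaps
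$\sigma_n-\sigma_{n-1}$ are independent exponential variables with means
$\mu(S_n)^{-1}$, so $\sigma_n\to\infty$ a.s.

Fix $N$. Every point born after $\sigma_N$ with feature in $S_N$ is selected.
So an edge of $G_{\sigma_n}(W)$ that is missing from $F_n$ is of one of two
kinds. It may have both features in $S_N$ and an endpoint born by $\sigma_N$,
and there are $O(\sigma_n)$ such edges. Otherwise it has a feature outside
$S_N$. The edges of this second kind form a graphon process of $W-W_{S_N}$, so
by \eqref{eq:conv} there are $(\|W-W_{S_N}\|_1+o(1))\sigma_n^2/2$ of them.
Letting $N\to\infty$ and using \eqref{eq:conv} for $W$, we get
$\dc(F_n^{[1/\sigma_n]},W)\to0$ a.s. Now apply Lemma~\ref{lem:metric}(c).

Next suppose that $T=\sum_n\mu(S_n)^{-1}$ is finite and that
$\dc^s(F_n,W)\to0$ a.s. The expected total number of edges is at most
$T^2\|W\|_1$, so a.s.\ only isolated vertices are added from some point on.
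Hence $\dc(W,H^{[c]})=0$ for some $c>0$ and some simple graph $H$ with a finite
number $h$ of vertices. This has two consequences. By
Lemma~\ref{lem:tails}(c), the set $A=\{D_W>0\}$ has measure
$\lim_{a\to0}\tau_W(a)/a\le ch$. By Lemma~\ref{lem:count}, every $G_t(W)$ is
a.s.\ $h$-colorable.

Choose $k$ with $\sum_{n>k}\mu(A)/\mu(S_n)<1$. With positive probability
$x_n\notin A$ for all $n>k$, and then these vertices are a.s.\ permanently
isolated. This event is independent of $F_k$. By colorability, some $k$ of the
first $kh$ Poisson points with features in $S_1$ span no edge. So $k$
independent samples from $\mu_1$ span no edge with positive probability. Each
$\mu_n$ dominates a positive multiple of $\mu_1$, so $F_k$ is also edgeless
with positive probability. Thus with positive probability every $F_n$ is
edgeless and $\dc^s(F_n,W)=1$, a contradiction.
\end{proof}

\section{Compactness}
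\label{app:compact}

We now construct the sorted layout and deduce Theorem~\ref{thm:compact}.

\begin{proof}[Proof of Proposition~\ref{prop:sort}]
Regard the steps of $W$ as vertices. We build ordered partitions
$\cP_0,\cP_1,\dots$ of the vertex set, and write $W_j$ for the function
obtained by averaging $W$ over products of classes of $\cP_j$.

The partition $\cP_0$ groups the vertices by the value of
$\lceil1/D_W\rceil\in\N\cup\{\infty\}$, in increasing order. Given $\cP_j$,
choose non-empty vertex sets $A$ and $B$ attaining
\[
\eta_j=\max_{A,B}\frac1{\sqrt{\mu(A)\mu(B)}}
\Bigl|\int_{A\times B}(W-W_j)\Bigr|.
\]
These sets cut each class into at most four pieces. List the pieces
consecutively in the place of that class, and call the result $\cP_{j+1}$.
There are finitely many vertices, so the partitions stabilize. Order the
vertices consistently with the final partition, and let $W^*$ be the resulting
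layout. Every class of every $\cP_j$ is then an interval.

The functions $W$ and $W_{j+1}$ have the same integral over $A\times B$, so
$\eta_j\le\|W_{j+1}-W_j\|_2$ by the Cauchy--Schwarz inequality. The $W_j$ are
orthogonal projections of $W$ onto increasing subspaces of $L^2$. Therefore
\begin{equation}\label{eq:energy}
\sum_j\eta_j^2\le\|W\|_2^2\le\|W\|_1.
\end{equation}

Now let $W\in\mathcal F$, let $C=\sup_{V\in\mathcal F}\|V\|_1$, and fix
$k,J\in\N$. By \eqref{eq:energy}, some $j<J$ has $\eta_j\le\sqrt{C/J}$. The set
$U=\{D_W\ge1/k\}$ is an initial segment of the ordering. It has mass at most
$Ck$ and consists of at most $k4^J$ classes of $\cP_j$. The cut norm of a step
graphon is attained on unions of steps, so Lemma~\ref{lem:tails}(a) gives
\[
\|W-(W_j)_U\|_\square\le\|W-W_U\|_1+\|(W-W_j)_U\|_\square
\le2\tau_W(1/k)+Ck\sqrt{C/J}.
\]
By Lemma~\ref{lem:tails}(b), choosing first $k$ and then $J$ makes the right
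side as small as we wish, uniformly on $\mathcal F$.

In the layout, $(W_j)_U$ has values in $[-1,1]$ and at most $k4^J$ steps, which
are adjacent intervals in $[0,Ck]$. The functions of this form make up a compact
subset of $L^1(\R_+^2)$, since they depend continuously on finitely many
endpoints and values, which range over a compact set. So the $W^*$ lie
uniformly as close as we wish to a compact set, and they are totally bounded.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $(X_n)$ be a sequence of graphons over $\R_+$ with $|X_n|\le1$ and
$\|X_n\|_1\le C$. If it is Cauchy in cut norm, then it converges in cut norm to
a graphon $X$ with $|X|\le1$. If all $X_n\ge0$, then $X\ge0$.
\end{lemma}

\begin{proof}
The symmetric functions with $|X|\le1$ and $\|X\|_1\le C$ form a bounded,
closed, convex subset of $L^2(\R_+^2)$, as do the non-negative ones among them.
So a subsequence converges weakly to some $X$ in the same set. For sets $A,B$
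of finite measure, passing to the limit along this subsequence gives
\[
\Bigl|\int_{A\times B}(X_n-X)\Bigr|\le\limsup_{m\to\infty}\|X_n-X_m\|_\square.
\]
Since $X_n-X$ is integrable, the same bound holds for $\|X_n-X\|_\square$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(i) After scaling we may assume $|W_n|\le1$. Choose step graphons $V_n$ with
$|V_n|\le1$ and $\|V_n-W_n\|_1\le1/n$. Since $|\tau_{V_n}-\tau_{W_n}|\le1/n$,
Lemma~\ref{lem:tails}(b) shows that $(V_n)$ has uniformly regular tails. By
Proposition~\ref{prop:sort} and Lemma~\ref{lem:complete}, a subsequence of
$(V_n^*)$ converges in cut norm to a graphon $X$. Along this subsequence,
\[
\dc(W_n,X)\le1/n+\|V_n^*-X\|_\square\to0.
\]

(ii) By Lemma~\ref{lem:tails}(c), the functions $\tau_{W_n}$ are uniformly
Cauchy on $(0,\infty]$. Each is bounded and tends to zero at $0$, so both
properties hold uniformly in $n$. Apply Lemma~\ref{lem:tails}(b).
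\end{proof}

\section{Exchangeability of Graphon Processes}
\label{app:exch}

It remains to prove Theorem~\ref{thm:exch}. We first put exchangeability into
the form used in Appendix~\ref{app:random}.

\begin{lemma}\label{lem:label}
A projective graph process has a jointly exchangeable adjacency measure if and
only if it is uniformly labeled.
\end{lemma}

\begin{proof}
Permuting finitely many of the intervals $I_i$ inside $[0,t]$ preserves
independent uniform birth times. This proves the ``if'' part, since the law of
an array is determined by its finite subarrays.

Conversely, fix $t$ and obtain $\xi_n$ from $\xi|_{[0,t]^2}$ by rounding birth
times up to multiples of $t/n$. By exchangeability, an independent uniform
permutation of these $n$ multiples preserves the law of $\xi_n$. As
$n\to\infty$, the measures $\xi_n$ converge weakly to $\xi|_{[0,t]^2}$. Given
$\xi$, the finitely many vertices of $G_t$ have distinct rounded times for
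large $n$. Their permuted times are then a uniform sample without replacement,
and they converge in law to independent uniform times. So redrawing the birth
times in this way preserves the law of $\xi|_{[0,t]^2}$. It also preserves the
isomorphism type of $G_t$, which is a function of that measure, and the claim
follows.
\end{proof}

Let $\cK$ be the space of $[0,1]$-valued graphons over $\R_+$, modulo equality
a.e., with the cut norm. It is separable because $L^1$ is. It is complete by
Lemma~\ref{lem:complete}, because $\|X\|_1=\|X\|_\square$ on $\cK$. Fix one
sorted layout for each isomorphism type and each $n\in\N$, and put
\[
X_n=\bigl(G_n^{[1/n]}\bigr)^*\in\cK,\qquad r_n=\sqrt{2e(G_n)}/n.
\]
Then $\|X_n\|_1=r_n^2$, and $G_n^{[1/n]}=(G_n^s)^{[r_n]}$ when $r_n>0$.

\begin{lemma}\label{lem:tight}
Under condition (i) of Theorem~\ref{thm:exch}, the sequence $(X_n)$ is tight:
for each $\eps>0$, some compact subset of $\cK$ contains each $X_n$ with
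probability at least $1-2\eps$.
\end{lemma}

\begin{proof}
Almost surely $\sup_n\tau_{G_n^s}(a)$ decreases to zero as $a\to0$. By Egorov's
theorem, there is a deterministic function $\omega$, with $\omega(a)\to0$ as
$a\to0$, such that each event $E_n=\{\tau_{G_n^s}\le\omega\}$ has probability
at least $1-\eps$. Fix $a$ with $\omega(a)\le1/4$.

Condition on an isomorphism type of $G_n$ for which $E_n$ holds and $r_n>0$. By
Lemma~\ref{lem:tails}(a), some set $U$ of at most $nr_n/a$ vertices spans
$m\ge e(G_n)/2$ edges. By Lemma~\ref{lem:label}, the vertices are born by time
$1$ independently with probability $1/n$. Let $Z$ count those of the $m$ edges
that belong to $G_1$. Each edge meets at most $2|U|$ of the others, so
\[
\E Z=\frac m{n^2}\ge\frac{r_n^2}4,\qquad
\operatorname{Var}Z\le\frac m{n^2}+\frac{2m|U|}{n^3}
\le\Bigl(1+\frac{2r_n}a\Bigr)\E Z.
\]
By Chebyshev's inequality, $\Pr(Z<r_n^2/8)\le16(1+2r_n/a)/r_n^2$, which is at
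most $1/2$ for large $r_n$. As $G_1$ is a.s.\ finite, for a large enough $R$
not depending on $n$ we obtain
\[
\Pr(E_n\text{ and }r_n>R)\le2\Pr\bigl(e(G_1)\ge R^2/8\bigr)\le\eps.
\]

On $E_n\cap\{r_n\le R\}$ we have $\|X_n\|_1\le R^2$ and
$\tau_{X_n}(b)\le R^2\omega(b/R)$ for all $b>0$. These bounds define a
deterministic family with uniformly regular tails. By
Proposition~\ref{prop:sort}, its sorted layouts have compact closure in $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exch}]
Assume (ii). The process is uniformly labeled, so $\xi$ is jointly
exchangeable. The distinct graphs $G_t$ form a finite or infinite sequence, of
which finitely many occur in each bounded time interval. If the sequence is
infinite, it a.s.\ converges in $\dc^s$ by Theorem~\ref{thm:conv}(i). In either
case Theorem~\ref{thm:compact}(ii) gives uniformly regular tails.

Assume (i). By Prokhorov's theorem, a tight sequence has a subsequence that
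converges in law. Let $X\in\cK$ be such a limit of $(X_n)$.

Fix $s>0$, let $n>s$ and $p=s/n$, and condition on the type of $G_n$. Up to
isolated vertices, $G_s$ arises from $G_n$ by keeping $B_v$ copies of each
vertex $v$, where the $B_v$ are independent Bernoulli variables with mean $p$.
The graph $G_s(X_n)$ arises in the same way from independent Poisson variables
$N_v$ with mean $p$. Couple these, independently over $v$, so that
$\Pr(B_v\ne N_v)\le p^2$. The two graphs are isomorphic unless some adjacent
$u,v$ have $B_u\ne N_u$ and $B_v+N_v>0$. This has conditional probability at
most $2e(G_n)\cdot p^2\cdot2p=2s^3r_n^2/n$. Hence for every finite graph $H$,
\[
\bigl|\Pr(G_s\cong H)-\E\,p_{s,H}(X_n)\bigr|\le\E\min(1,2s^3r_n^2/n)\to0,
\]
because $(r_n)$ is tight. The function $p_{s,H}$ is bounded and, by
Lemma~\ref{lem:count}, continuous on $\cK$. Therefore
\begin{equation}\label{eq:mixture}
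\Pr(G_s\cong H)=\E\,p_{s,H}(X)\qquad\text{for all $s$ and $H$.}
\end{equation}

To put this in the stated form, represent an element of $\cK$ pointwise by the
limit superior of its averages over the dyadic squares containing $(x,y)$. This
representative is symmetric, and it is correct a.e.\ by Lebesgue's
differentiation theorem. It is jointly Borel in the element and $(x,y)$, since
each average is continuous on $\cK$. As $\cK$ is Borel isomorphic to a Borel
subset of $\R_+$, we can write $X=W_\alpha$ for an $\R_+$-valued $\alpha$.

Given $\alpha$, generate a graphon process of $W_\alpha$, with adjacency
measure $\xi'$. This mixture and the original process are both uniformly
labeled, so \eqref{eq:mixture} shows that $\xi'$ and $\xi$ have the same law.
Finally, draw $\alpha$ on the original space from its conditional law given
$\xi'=\xi$. Given $\alpha$, the measure $\xi$ is then distributed as the
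adjacency measure of $(\wt G_t(W_\alpha))_{t\ge0}$, which is (ii).
\end{proof}

\end{document}
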